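\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smin}{\operatorname{sl}_{\min}}
\newcommand{\smax}{\operatorname{sl}_{\max}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}

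\title{Polycyclic groups that are not Hilbert-Schmidt stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $d\geq 13$ we construct a group $\Z^{2d+2}\rtimes\Z^d$ that is not Hilbert-Schmidt (HS) stable. Thus neither polycyclic groups nor finitely generated metabelian groups need be HS-stable, and commuting toral automorphisms need not admit dense periodic measures. This answers questions of Levit and Vigdorovich, and shows that permutation stability does not imply HS-stability. The proof extends a nonconcentration theorem of Kadyrov from the circle to number fields. By elementary arguments we also obtain finitely generated, residually finite, non HS-stable groups $A\rtimes\Z^2$ with $A$ abelian and $N\rtimes\Z$ with $N$ nilpotent of class 2. In both cases the number 2 is best possible.
\end{abstract}
\maketitle

\section{Introduction}
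This paper is about how close to abelian a finitely generated group can be while failing to be Hilbert-Schmidt stable. We show that failure already occurs for a semidirect product of two free abelian groups of finite rank.

Write $\|\cdot\|_2$ for the Hilbert-Schmidt norm on matrices, normalized so that unitaries have norm 1. An \textbf{approximate homomorphism} of a group $G$ is a sequence of maps $\pi_k:G\to U(n_k)$ with $\|\pi_k(gh)-\pi_k(g)\pi_k(h)\|_2\to0$ for all $g,h\in G$. We call $G$ \textbf{Hilbert-Schmidt (HS) stable} if one can always find homomorphisms $\rho_k:G\to U(n_k)$ with $\|\pi_k(g)-\rho_k(g)\|_2\to0$ for all $g$. The weaker property of \textbf{operator-HS-stability} asks this only of sequences that are approximately multiplicative in operator norm.

Eckhardt \cite{E} found the first residually finite amenable groups that are not HS-stable. His finitely generated examples have the form $N\rtimes\Z$ with $N$ nilpotent of class 3, and he enlarged them to finitely presented solvable subgroups of $\GL(5,\Q)$. In the positive direction, finitely generated virtually nilpotent groups are HS-stable by work of Levit and Vigdorovich \cite{LV} (see also \cite{ES}). So are finitely generated groups $A\rtimes\Z$ with $A$ abelian, by work of Yaari \cite[Corollary 1.5]{Y}. Between these results lie the finitely generated metabelian groups and the polycyclic groups. Stability of the former is \cite[Question 5]{LV}, and stability of the latter is left open in the introduction of \cite{LV}. One family of examples settles both problems.

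\begin{thmx}\label{thm:A}
For every $d\geq13$ there is a semidirect product $\Z^{2d+2}\rtimes\Z^d$ that is not HS-stable, and not even operator-HS-stable. For the dual action of $\Z^d$ on the torus $\T^{2d+2}$, the finitely supported invariant probability measures are not weak*-dense among all invariant probability measures.
\end{thmx}

These groups are torsion-free, finitely presented and linear over $\Z$, hence residually finite. Polycyclic groups are stable in permutations \cite[Corollary 8.2]{BLT}, and local HS-stability agrees with HS-stability for finitely presented groups \cite[Lemma 3.11]{FGS}. So we obtain

\begin{corx}
The groups of Theorem \ref{thm:A} are stable in permutations but are not locally HS-stable. In particular, permutation stability does not imply HS-stability.
\end{corx}

The opposite implication was disproved by Eckhardt and Shulman \cite{ES}.

The examples come from units in number fields. Let $K$ be a number field with ring of integers $\OO$, and let $S$ be the set of its embeddings into $\C$. Extend each $v\in S$ linearly to $K_\R=K\otimes_\Q\R$, and put $|z|_v=|v(z)|$ and $\mathrm N(z)=\prod_{v\in S}|z|_v$. Most of our work goes into

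\begin{thmx}\label{thm:C}
Let $\Gamma\leq\OO^\times$ be free abelian of rank $d\geq13$, let $\fa$ be a nonzero fractional ideal of $K$, and let $\Omega\subset K_\R$ be compact. Then
\[
\lim_{\eps\to0}\ \sup_\mu\ \mu\{z+\fa: z\in\Omega,\ 0<\mathrm N(z)<\eps\}=0,
\]
where $\mu$ ranges over all $\Gamma$-invariant probability measures on the torus $K_\R/\fa$.
\end{thmx}

The closest earlier result is due to Kadyrov \cite[Theorem 1.1]{K}. He proved the corresponding statement for measures on $\R/\Z$ that are invariant under five multiplicatively independent integers. Our proof of Theorem \ref{thm:C} follows the plan outlined in \cite[Section 1.4]{K}, which builds on Faltings and W\"ustholz \cite{FW} and Evertse \cite{Ev}. In particular we take from Kadyrov the ideas of counting exceptional dyadic scales, of weighting derivatives exponentially in their order, of intersecting successively in the product theorem, and of finding linear forms by an affine rank argument. His results concern $\Q$, so we give a complete argument over $K$. We accept cruder exponents in return for a short proof.

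If we do not insist on polycyclic groups, then the acting group can be made as small as possible.

\begin{thmx}\label{thm:D}
There are finitely generated, residually finite, non HS-stable groups of each of the following forms:
\begin{enumerate}
\item $N\rtimes\Z$ with $N$ nilpotent of class 2 (infinitely many up to isomorphism);
\item $A\rtimes\Z^2$ with $A$ abelian.
\end{enumerate}
\end{thmx}

By Yaari's theorem, neither the class in (1) nor the rank in (2) can be lowered.

We close with the strategy. The obstruction in \cite{E} is the indicator function of a normal subgroup whose quotient is not residually finite, and Theorem \ref{thm:D}(1) is a more economical use of that idea. It is unavailable in a finitely generated metabelian group, since all quotients of such a group are residually finite \cite{Ha}. We use irrationality instead. For Theorem \ref{thm:D}(2) we build an invariant measure whose periodic approximations would produce a rational square root of 2.

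For Theorem \ref{thm:A} we take units of absolute value 1 at a complex embedding. They rotate a circle in $K_\R$ on which $\mathrm N$ vanishes. Actions of this kind were singled out in \cite[Question 3]{LV}. A periodic point near the circle has small but nonzero norm, so Theorem \ref{thm:C} prevents periodic measures from accumulating there.

\section{Examples}
A \textbf{trace} on a group is a conjugation invariant positive definite function with value 1 at the identity. It is \textbf{finite-dimensional} if it is the normalized character of a finite-dimensional unitary representation. By Hadwin and Shulman \cite[Theorem 4]{HS}, a countable amenable group is HS-stable exactly when its finite-dimensional traces are pointwise dense in all of its traces. We use the following standard consequence (compare \cite[Proposition A]{LV}). All measures are Borel probability measures.

\begin{lemma}\label{lem:crit}
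Let $\Gamma\cong\Z^d$ act on a countable abelian group $A$. Let $\nu$ be an invariant measure on $\widehat A$ and let $O\subseteq\widehat A$ be open with $\nu(O)=1$. Suppose there is $c<1$ such that at most a proportion $c$ of each finite orbit lies in $O$. Then $\nu$ is not a limit of finitely supported invariant measures, no sequence of finite-dimensional traces of $A\rtimes\Gamma$ converges on $A$ to the Fourier transform $\widehat\nu$, and $A\rtimes\Gamma$ is not HS-stable.
\end{lemma}
\begin{proof}
Every finitely supported invariant measure gives $O$ mass at most $c$. Since $O$ is open, so does every weak* limit of such measures. A finite-dimensional representation restricts to $A$ as a sum of characters which are permuted by $\Gamma$. Hence on $A$ its trace is the Fourier transform of a finitely supported invariant measure, which gives the second claim. Finally, extending $\widehat\nu$ by zero gives a trace on $A\rtimes\Gamma$.
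\end{proof}

\subsection{Class 2 nilpotent-by-cyclic non HS-stable groups}
For a prime $p$ define
\[
G_p=\left\{\begin{bmatrix}1&x_1&x_2&z\\&p^n&0&y_1\\&&1&y_2\\&&&1\end{bmatrix}:
x_1,y_1,z\in\Z[\tfrac1p],\quad x_2,y_2,n\in\Z\right\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
The subgroup $N$ given by $n=0$ is nilpotent of class 2, and $G_p=N\rtimes\Z$. Let $\e_{ij}$ denote the matrix units. The three elements $\operatorname{diag}(1,p,1,1)$, $1+\e_{12}$, $1+\e_{24}$ generate the subgroup $x_2=y_2=0$. Together with $a=1+\e_{13}$ and $b=1+\e_{34}$ they generate $G_p$. Being finitely generated and linear, $G_p$ is residually finite. Its center is $\{1+z\e_{14}\}\cong\Z[\frac1p]$, so different primes give non-isomorphic groups.

Let $\tau$ be the trace of an irreducible finite-dimensional representation, with central character $\omega\in\widehat{\Z[1/p]}$. Every central element is a commutator, so taking determinants shows that $\omega$ has finite order. If $\omega(1)=1$, then $\omega$ is trivial because $\Z[\frac1p]/\Z$ is divisible. If $\omega(1)\neq1$, then $\tau(a)=\tau(b^{-1}ab)=\omega(1)\tau(a)$ gives $\tau(a)=0$. Put $c=1+p^{-1}\e_{14}$. In either case
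\[
|1-\tau(c)|\leq2(1-\operatorname{Re}\tau(a)),
\]
and this inequality passes to convex combinations and limits. The subgroup $\langle a,b\rangle$ is normal, as the other three generators centralize it. It does not contain $c$, so its indicator function is a trace that violates the inequality.
\end{proof}

\subsection{Abelian-by-$\Z^2$ non HS-stable groups}
Let $\T=\R/\Z$. We write $\|x\|$ for the distance from $x\in\T$ to 0 and $\{x\}$ for its representative in $[0,1)$. Let $\nabla_1,\nabla_2$ be the forward difference operators on functions on $\Z^2$.

\begin{definition}
Let $X$ be the compact group of quadruples $(f,g,u,v)$ of functions $\Z^2\to\T$ satisfying
\[
\nabla_2f=\nabla_1g=0,\qquad \nabla_1f=\nabla_2g,\qquad \nabla_2^2u=\nabla_1^2v=0.
\]
The group $\Z^2$ acts on $X$ by translation. Put $A=\widehat X$.
\end{definition}

As a module, $A$ is a quotient of $\Z[\Z^2]^4$. So $A\rtimes\Z^2$ is finitely generated and metabelian, hence residually finite \cite{Ha}. The conditions on $f,g$ say that $f(a,b)=s+a\alpha$ and $g(a,b)=t+b\alpha$ for some real numbers $\alpha,s,t$. Given such numbers, put $F_a=\{s+a\alpha\}$, $G_b=\{t+b\alpha\}$ and
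\[
u^*(a,b)=F_a(t+b\alpha)-t(s+a\alpha),\qquad v^*(a,b)=G_b(s+a\alpha)-sb\alpha.
\]
The product $(s+a\alpha-F_a)(t+b\alpha-G_b)$ is an integer. Expanding it, as is usual for bracket polynomials, gives the last of the identities
\begin{equation}\label{eq:bracket}
\nabla_2u^*=\alpha F_a,\qquad\nabla_1v^*=\alpha G_b,\qquad u^*+v^*=F_aG_b+\alpha^2ab\pmod 1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
Let $\eps=10^{-4}$. Let $O\subset X$ be the open set of points for which, at the origin of $\Z^2$, both $f$ and $g$ are nonzero and each of
\begin{equation}\label{eq:four}
\nabla_1f-\sqrt2,\qquad\nabla_2u-\sqrt2\{f\},\qquad\nabla_1v-\sqrt2\{g\},\qquad u+v-\{f\}\{g\}
\end{equation}
has norm less than $\eps$.

Take $\alpha=\sqrt2$ and $s=t=0$, and let $\nu$ be an invariant measure on the orbit closure of $(f,g,u^*,v^*)$. By \eqref{eq:bracket} the quantities \eqref{eq:four} vanish on this orbit. By continuity they vanish at those points of the closure where $f(0,0)$ and $g(0,0)$ are nonzero. Under $\nu$ each of these two values has a distribution invariant under rotation by $\sqrt2$, so it is almost surely nonzero. Thus $\nu(O)=1$.

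By Lemma \ref{lem:crit} it suffices to rule out a periodic point $(f,g,u,v)$ whose set $R\subseteq\Z^2$ of visits to $O$ has density greater than $1-\eps$. For such a point we can choose $\alpha,s,t$ with $|\alpha-\sqrt2|<\eps$, and periodicity makes $\alpha$ rational. Write
\[
(u-u^*)(a,b)=y_a+bx_a,\qquad(v-v^*)(a,b)=y'_b+ax'_b,\qquad\phi(a)=x_a+\alpha^2a\in\T.
\]
By \eqref{eq:bracket}, the function $w=u+v-\{f\}\{g\}$ equals $y_a+b\phi(a)+y'_b+ax'_b$, and
\[
\|x_a\|<2\eps,\quad\|x'_b\|<2\eps,\quad\|w(a,b)\|<\eps\qquad\text{for }(a,b)\in R.
\]
Call $a$ good if $\{b:(a,b)\in R\}$ has density at least $0.99$. The good integers form a periodic set of density at least $0.99$.

If $\|y+bx\|<4\eps$ for a set of $b$ of density at least $0.96$, then $x=0$; otherwise $\cos2\pi(y+bx)$ would have mean zero. Apply this to $w(a+h,b)-w(a,b)-w(a'+h,b)+w(a',b)$. It shows that
\[
\psi(h)=\phi(a+h)-\phi(a)\qquad(a\text{ and }a+h\text{ good})
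\]
does not depend on $a$. As in the linearity test of \cite{BLR}, choosing $a$, $a+h$ and $a+h+h'$ all good shows that $\psi:\Z\to\T$ is a homomorphism. The same observation applied to $w(a+1,b)-w(a,b)-x'_b$ gives $\psi(1)=0$.

Hence $\psi=0$. For every $h$ and suitable $a$ we get $\|\alpha^2h\|=\|x_a-x_{a+h}\|<4\eps$. This forces $\alpha^2\in\Z$, so $\alpha^2=2$, which is impossible for rational $\alpha$.
\end{proof}

\subsection{Slopes and heights}
We now turn to Theorem \ref{thm:C}. Fix $K\subset\Qb$ and put $s=|S|=[K:\Q]$. In this subsection we state the published results that the proof uses. Vector spaces are finite-dimensional over $\Qb$, and varieties are irreducible over $\Qb$.

A basis $(e_i)$ of $V$ with real weights $(c_i)$ defines a filtration $V^\theta=\operatorname{span}\{e_i:c_i\geq\theta\}$. We say that the basis is \textbf{adapted} to the filtration. Any two filtrations have a common adapted basis. An \textbf{$S$-filtered space} carries one filtration $(V_v^\theta)$ for each $v\in S$. Let $\deg_vV$ be the sum of the weights at $v$, and let $\deg V=\sum_v\deg_vV$. The \textbf{slope} of $V$ is $\deg V/\dim V$.

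Subspaces and quotients inherit filtrations, and degree is additive in short exact sequences. Duals and tensor, symmetric and exterior products are filtered using their natural bases. Let $\smax V$ be the greatest slope of a nonzero subspace, and let $\smin V=-\smax V^*$ be the least slope of a nonzero quotient. We need two facts from \cite[Section 4]{FW} (see also \cite{T}).

\begin{enumerate}
\item[(F1)] (Harder--Narasimhan.) There is a unique subspace $W\subseteq V$ such that all nonzero quotients of $W$ have slope at least $\frac12$ and all nonzero subspaces of $V/W$ have slope less than $\frac12$.
\item[(F2)] Both $\smax$ and $\smin$ are additive under tensor products. In particular $\smin\operatorname{Sym}^rV\geq r\smin V$ and $\smax\bigwedge^rV\leq r\smax V$.
\end{enumerate}

Let $h$ be the absolute logarithmic projective height of a nonzero vector, with Euclidean norms at the infinite places. The height of a polynomial is that of its coefficient vector, and the height of a linear subspace is that of its Pl\"ucker vector. For a variety $Z\subseteq\PP^n$, let $h(Z)$ be its Faltings height for the Fubini--Study metric \cite{BGS}. All these heights are nonnegative, and $h(\PP^n)\leq(n+1)^2$.

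\begin{enumerate}
\item[(H1)] For subspaces, $h(U^\perp)=h(U)$ and $h(U\cap U')\leq h(U)+h(U')$. Also $h(U)$ is at most the sum of the heights of the vectors in any basis \cite[Section 2.8]{BG}.
\item[(H2)] (Absolute Siegel lemma.) A subspace $U$ of dimension $r\geq1$ has a basis whose heights sum to at most $h(U)+\frac r2\log r+1$. This is \cite[Theorem 5.2]{Z} for linear varieties; see \cite[Lemme 4.7]{DP}.
\item[(H3)] The points $y\in Z$ with $h(y)\leq h(Z)/\deg Z+1$ are Zariski dense in $Z$ \cite[Theorem 5.2]{Z}.
\item[(H4)] (Arithmetic B\'ezout theorem \cite[Th\'eor\`eme 3]{P}.) For varieties $Y,Z\subseteq\PP^n$, each component $Z'$ of $Y\cap Z$ satisfies $\deg Z'\leq\deg Y\deg Z$ and
\[
h(Z')\leq h(Y)\deg Z+h(Z)\deg Y+(n+1)^2\deg Y\deg Z.
\]
\end{enumerate}

Let $P$ be a form of multidegree $(r_1,\dots,r_m)$ on $\PP^{n_1}\times\dots\times\PP^{n_m}$. Write $\partial^\alpha$ for the partial derivative of multi-index $\alpha=(\alpha_1,\dots,\alpha_m)$ in the homogeneous coordinates, divided by $\alpha!$. The \textbf{index} of $P$ at a point $y$ is the least value of $\sum_j|\alpha_j|/r_j$ for which $\partial^\alpha P(y)\neq0$. The zero form has infinite index. The next statement is Evertse's explicit version of Faltings' product theorem, with weakened constants.

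\begin{theorem}[{\cite[Theorems 1 and 2]{Ev}}]\label{thm:product}
Let $m\geq2$, let all $n_j,r_j\geq1$, and put $M=\sum n_j$. Let $\sigma\geq0$, $0<\eps\leq1$ and $\Delta=(2mM/\eps)^{4M}$. Assume that $P\neq0$ and $r_j/r_{j+1}\geq\Delta$ for $j<m$. Suppose $Y$ is an irreducible component both of the set where $P$ has index at least $\sigma$ and of the set where it has index at least $\sigma+\eps$. Then $Y=Y_1\times\dots\times Y_m$, where
\[
\deg Y_j\leq\Delta,\qquad r_jh(Y_j)\leq\Delta\,(r_1+\dots+r_m+h(P)).
\]
\end{theorem}

\subsection{A bound on the number of exceptional scales}
Here $B$ is an integer that is sufficiently large in terms of $s$, and implied constants depend only on $s$. Put
\[
k=(2sB)^2+1.
\]

\begin{definition}
A number $u\in\{1,2,4,8,\dots\}$ is \textbf{$B$-exceptional} if the following data exist: an integer $0\leq n<k$, a nonzero $x\in\OO^{n+1}$, and for each $v\in S$ a basis $L_{v,0},\dots,L_{v,n}$ of the linear forms in $n+1$ variables with weights $c_{v,i}\in[-B,B]$, such that
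\begin{enumerate}
\item the coefficients of the $L_{v,i}$ are integers of absolute value at most $\exp(e^k)$;
\item the resulting $S$-filtered space of linear forms has $\smin\geq\frac12$;
\item $|L_{v,i}(x)|_v\leq\exp(e^k-c_{v,i}u)$ for all $v,i$.
\end{enumerate}
All of the data may depend on $u$.
\end{definition}

\begin{theorem}\label{thm:scales}
There are $O(B^{10}\log B)$ numbers that are $B$-exceptional.
\end{theorem}

What matters is that the exponent does not depend on $K$. For the proof set
\[
m=640s^3B^2,\qquad\beta=B^4,\qquad\delta=\frac1{2\beta},\qquad\kappa=e^{-m}\beta^{-mk}.
\]
Since $mk=O(B^4)$, we can choose $C=C(s)\geq1$ so that $\Lambda=\exp(CB^4\log B)$ has two properties. It is at least $16sm/\kappa$, and for every $M\leq mk$ it is at least the constant $\Delta$ of Theorem \ref{thm:product} with $\eps=\delta/(M+1)$. We will show that there are no $B$-exceptional numbers $u_1,\dots,u_m$ with
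\begin{equation}\label{eq:gaps}
u_1\geq\Lambda^{2mk^2},\qquad u_{j+1}\geq\Lambda u_j\quad(j<m).
\end{equation}
This bounds the number of exceptional powers of two by $O(mk^2\log\Lambda)=O(B^{10}\log B)$.

So assume \eqref{eq:gaps}, and let $n_j$, $x_j$, $L^{(j)}_{v,i}$ be the data for $u_j$. If $n_j=0$, then $1\leq\mathrm N(x_j)\leq\exp(se^k-u_j/2)$, which is false. Hence all $n_j\geq1$. Put
\[
M=\sum_jn_j,\qquad D=u_m,\qquad r_j=D/u_j\in\Z,\qquad x=(x_1,\dots,x_m).
\]
Let $E_j$ be the space of forms of degree $r_j$ on $\PP^{n_j}$. We filter it as a symmetric power and then divide all weights by $r_j$. Its weights lie in $[-B,B]$, and $\smin E_j\geq\frac12$ by (F2). The space $E=\bigotimes_jE_j$ consists of the forms of multidegree $(r_1,\dots,r_m)$, and $\dim E\leq k^{mr_1}$. Each $E_v^\theta$ is spanned by monomials in the $L^{(j)}_{v,i}$. We will repeatedly use that a quantity which is $O(mke^kr_1)$ is at most $\Lambda r_1$.

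In the next two lemmas $Z_j\subseteq\PP^{n_j}$ are varieties containing $x_j$, and $H$ is a number with
\begin{equation}\label{eq:H}
H\geq\Lambda r_1,\qquad H\geq r_jh(Z_j)\quad\text{for all }j.
\end{equation}
Let $I^\sigma\subseteq E$ be the space of forms with index at least $\sigma$ at every point of $Z=\prod_jZ_j$.

\begin{lemma}\label{lem:aux}
There are real numbers $\theta_v$ with $\sum_v\theta_v\geq3m/8$, a number $\sigma\leq m/(8sB)$, and a tuple $\mathbf P=(P_v)_{v\in S}$ of height at most $\Lambda H$, such that for all $v,v'$
\[
P_v\in E_v^{\theta_v},\qquad P_v-P_{v'}\in I^\sigma,\qquad P_v\notin I^{\sigma-\delta}.
\]
\end{lemma}
\begin{proof}
For nonzero $f\in E_j$ let $\ord f$ be the least order of a derivative of $f$ that does not vanish identically on $Z_j$. For each $v$ choose a basis $\mathcal B_{j,v}$ of $E_j$ adapted both to the filtration by $\ord$ and to the filtration at $v$. Let $\mathcal B_v$ be the product basis of $E$. For $f=f_1\cdots f_m\in\mathcal B_v$, let $\lambda_v(f)=\sum_j\lambda_v(f_j)$ be its weight at $v$, and put $t(f)=\sum_j\ord(f_j)/r_j$.

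Consider the functionals on $E_j$ that evaluate a derivative of order at most $l$ at a point of $Z_j$. They have the same span as the dual basis vectors of those $f_j$ with $\ord f_j\leq l$. Taking tensor products, we see that $I^\sigma$ is spanned by the $f\in\mathcal B_v$ with $t(f)\geq\sigma$. In particular
\[
q(\sigma):=\dim E/I^\sigma=\#\{f\in\mathcal B_v:t(f)<\sigma\}.
\]

Choose $f\in\mathcal B_v$ at random with probability $e^{-\beta t(f)}/\Sigma$. The normalizing constant $\Sigma$ does not depend on $v$, and the factors $f_j$ are independent. To bound $\Sigma$, let $l=\lfloor r_j/\beta\rfloor$. Vanishing to order greater than $l$ at the single point $x_j$ already imposes $\binom{l+n_j}{n_j}\geq\beta^{-n_j}\dim E_j$ conditions. So at least that many $f_j\in\mathcal B_{j,v}$ have $\ord f_j\leq l$. Therefore
\begin{equation}\label{eq:Sigma}
\Sigma\geq\kappa\dim E.
\end{equation}

For every $l\geq0$, the quotient of $E_j$ by the forms of order greater than $l$ has slope at least $\frac12$. The function $e^{-\beta\ord(f_j)/r_j}$ is a positive combination of the indicator functions of the conditions $\ord f_j\leq l$. It follows that $\sum_v\mathbb E\lambda_v(f_j)\geq\frac12$ for each $j$. Put $\theta_v=\mathbb E\lambda_v(f)-m/(8s)$, so that $\sum_v\theta_v\geq3m/8$. The variance of $\lambda_v(f)$ is at most $mB^2$. By Chebyshev's inequality, the event $\lambda_v(f)<\theta_v$ has probability at most $1/(10s)$.

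Let
\[
b_v(\sigma)=\dim E/(E_v^{\theta_v}+I^\sigma)=\#\{f\in\mathcal B_v:t(f)<\sigma,\ \lambda_v(f)<\theta_v\}.
\]
Integrating the contribution of each basis vector and using \eqref{eq:Sigma}, we get
\[
\int_0^\infty\Big(q(\sigma-\delta)-\sum_vb_v(\sigma)\Big)\beta e^{-\beta\sigma}\,d\sigma\geq\Big(e^{-1/2}-\frac1{10}\Big)\Sigma\geq\frac\kappa2\dim E.
\]
The range $\sigma>m/(8sB)$ contributes at most $e^{-B^5}\dim E\leq\frac\kappa4\dim E$. So for some $\sigma\leq m/(8sB)$,
\begin{equation}\label{eq:margin}
q(\sigma-\delta)-\sum_vb_v(\sigma)\geq\frac\kappa4\dim E.
\end{equation}

Inside $E^S$ let $U'=\bigoplus_vE_v^{\theta_v}$, let $U''$ be the space of tuples whose entries agree modulo $I^\sigma$, and let $U=U'\cap U''$. The image of $U$ in $E/I^\sigma$ has codimension at most $\sum_vb_v(\sigma)$. By \eqref{eq:margin}, its image in $E/I^{\sigma-\delta}$ has dimension at least $\frac\kappa4\dim E$.

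The space $U'$ is spanned by monomials in the $L^{(j)}_{v,i}$, and these have height at most $H$. The space $U''$ is defined by the equations $\partial^\alpha P_v(y)=\partial^\alpha P_{v'}(y)$ for $y\in Z$ and $\sum|\alpha_j|/r_j<\sigma$. By (H3) it suffices to use points with $h(y_j)\leq h(Z_j)+1$. Each equation then has height at most
\[
\sum_jr_jh(y_j)+O(mr_1\log k)\leq2mH.
\]
By (H1) and (H2), $U$ has a basis whose heights sum to at most $4smH\dim E$. At least $\frac\kappa4\dim E$ of its members have nonzero image in $E/I^{\sigma-\delta}$. One of those has height at most $16smH/\kappa\leq\Lambda H$.
\end{proof}

\begin{lemma}\label{lem:vanish}
If $2\Lambda H<D$, then the forms $P_v$ of Lemma \ref{lem:aux} have index at least $\sigma$ at $x$.
\end{lemma}
\begin{proof}
Let $\sum_j|\alpha_j|/r_j<\sigma$. Since $x\in Z$, the number $\eta=\partial^\alpha P_v(x)$ does not depend on $v$. Let $K'\supseteq K$ be a number field containing the coefficients of $\mathbf P$. At each finite place $w$ of $K'$ we have $|\eta|_w\leq\|\mathbf P\|_w$, since $x$ is integral.

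For an embedding $w:K'\to\C$ extending $v$, we compute $\eta$ from $P_v$. Expand $P_v$ in monomials in the $L^{(j)}_{v,i}$. Only monomials of weight at least $\theta_v$ occur. By Cramer's rule, the absolute values of their coefficients sum to at most $\|\mathbf P\|_w\exp(O(mke^kr_1))$. Applying $\partial^\alpha$ to such a monomial gives a combination of monomials with $|\alpha_j|$ factors removed from block $j$. The coefficients of this combination have total size $\exp(O(me^kr_1))$. Each removed factor has weight $c_{v,i}\leq B$, and $u_j=D/r_j$. So condition (3) gives
\[
|\eta|_w\leq\|\mathbf P\|_w\exp\big(H-D(\theta_v-B\sigma)\big).
\]
If $\eta\neq0$, the product formula now yields
\[
0\leq h(\mathbf P)+H-\frac Ds\Big(\sum_v\theta_v-sB\sigma\Big)\leq2\Lambda H-\frac{mD}{4s}<0.
\]
Hence $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scales}]
Suppose we have varieties $Z_j\ni x_j$ with $\deg Z_j\leq\Lambda^{\operatorname{codim}Z_j}$, and a number $H$ satisfying \eqref{eq:H} and $2\Lambda H<D$. We show how to lower the dimension of one of the $Z_j$.

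By the two lemmas there is a form $P$ with $h(P)\leq\Lambda H$ whose index is at least $\sigma$ at $x$ and less than $\sigma-\delta$ at some point of $Z$. In particular $\sigma>\delta$. Let $\eps=\delta/(M+1)$. Choose varieties $x\in C_0\subseteq C_1\subseteq\dots\subseteq C_{M+1}$, where $C_i$ is a component of the set on which $P$ has index at least $\sigma-i\eps$. Their dimensions lie between 0 and $M$, so two consecutive ones coincide. By \eqref{eq:gaps} and Theorem \ref{thm:product} this common variety is a product $\prod_jY_j$ with
\[
\deg Y_j\leq\Lambda,\qquad r_jh(Y_j)\leq\Lambda(mr_1+\Lambda H).
\]
The index of $P$ is at least $\sigma-\delta$ throughout this product, so $Z_j\not\subseteq Y_j$ for some $j$. Replace this $Z_j$ by a component $Z'_j$ of $Z_j\cap Y_j$ through $x_j$. The dimension drops. By (H4) the degree condition is preserved, and
\[
r_jh(Z'_j)\leq\Lambda^k(mr_1+\Lambda H)+\Lambda H+k^2\Lambda^kr_1\leq\Lambda^{k+2}H.
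\]
So \eqref{eq:H} holds for the new varieties with $\Lambda^{k+2}H$ in place of $H$.

Start with $Z_j=\PP^{n_j}$ and $H=\Lambda r_1$. After $i\leq M\leq m(k-1)$ steps we still have
\[
2\Lambda H=2\Lambda^{2+(k+2)i}r_1<\Lambda^{2mk^2}r_1\leq u_1r_1=D.
\]
Hence $M+1$ steps can be carried out. This is absurd, since $\sum_j\dim Z_j$ starts at $M$.
\end{proof}

\subsection{Nonconcentration of invariant measures}
We next show that if one coset of $\OO$ has many elements of small norm in a suitable range, then the corresponding scale is exceptional. We keep $B$ and $k$ as above. The use of an exterior power to bound the height of a Harder--Narasimhan subspace follows \cite{EF}.

\begin{lemma}\label{lem:many}
Let $u\geq1$ be a power of two. Suppose $\xi_1,\dots,\xi_k\in K_\R$ are distinct, their differences lie in $\OO$, and
\[
e^{-Bu}\leq|\xi_i|_v\leq e^{Bu},\qquad\mathrm N(\xi_i)\leq e^{-u}\qquad\text{for all }i,v.
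\]
Then $u$ is $B$-exceptional.
\end{lemma}
\begin{proof}
Give the standard basis vector $e_i$ of $\Qb^k$ the weight $a_{v,i}=-u^{-1}\log|\xi_i|_v$ at $v$. Then $|a_{v,i}|\leq B$ and $\sum_va_{v,i}\geq1$. Let $V$ be the hyperplane of vectors with coordinate sum zero, and let $W\subseteq V$ be given by (F1). By uniqueness $W$ is Galois invariant, so it is defined over $\Q$.

\emph{Step 1: $W$ contains $e_i-e_{i'}$ for some $i\neq i'$.} Suppose not. For $J\subseteq\{1,\dots,k\}$ let $V_J\subseteq V/W$ be spanned by the images of the $e_i-e_{i'}$ with $i,i'\in J$. For $|J|\geq2$ put $\eta(J)=\dim V_J/(|J|-1)$, which is positive by assumption.

We claim that some $I$ with $|I|\geq2sB$ satisfies $\eta(J)\geq\eta(I)$ for all $J\subseteq I$ with $|J|\geq2$. If $\dim V/W\geq2sB$, take $2sB$ indices for which the $e_i$ are affinely independent modulo $W$. Otherwise let $I$ minimize $\eta$. Then $1/(|I|-1)\leq\eta(I)\leq2sB/(k-1)=1/(2sB)$, which proves the claim.

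The space $(V_I)_v^\theta$ contains $V_J$ for $J=\{i\in I:a_{v,i}\geq\theta\}$. Its dimension is therefore at least $\eta(I)\max(|J|-1,0)$. Hence
\[
\deg_vV_I=-B\dim V_I+\int_{-B}^\infty\dim(V_I)_v^\theta\,d\theta\geq\eta(I)\Big(\sum_{i\in I}a_{v,i}-\max_{i\in I}a_{v,i}\Big).
\]
Summing over $v$ gives $\deg V_I\geq\eta(I)(|I|-sB)\geq\frac12\dim V_I$. This contradicts (F1).

\emph{Step 2: $W$ has an integer Pl\"ucker vector with entries of absolute value at most $T=k^{2^k}$.} Let $r=\dim W$. The space $\bigwedge^rV/\bigwedge^rW$ has a chain of subspaces with successive quotients
\[
\textstyle\bigwedge^{r-i}W\otimes\bigwedge^i(V/W)\cong\bigwedge^rW\otimes\bigwedge^iW^*\otimes\bigwedge^i(V/W),\qquad i\geq1.
\]
These identifications respect the filtration at each $v$, as one sees from an adapted basis of $V$ containing a basis of $W$. By (F1) and (F2), each nonzero quotient has $\smax<\deg W$. So every line in $\bigwedge^rV$ other than $\bigwedge^rW$ has degree less than $\deg W$. Consequently
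\[
\textstyle\bigwedge^rW=\bigwedge^rV\cap\bigcap_v\big(\bigwedge^r\Qb^k\big)_v^{\deg_vW}.
\]
The spaces indexed by $v$ are coordinate subspaces, and $\bigwedge^rV$ is the kernel of contraction with $(1,\dots,1)$. Thus $\bigwedge^rW$ is the solution line of a linear system in at most $2^k$ unknowns. Each equation has at most $k$ nonzero coefficients, all equal to $\pm1$. Cramer's rule and Hadamard's inequality give the bound.

\emph{Step 3: the linear forms.} Put $n=r-1$. For each $v$, order the coordinates by increasing $a_{v,i}$ and take the reduced echelon basis of $W$. It is adapted to the filtration at $v$, and its weights $c_{v,0},\dots,c_{v,n}$ are among the $a_{v,i}$. Multiply it by the Pl\"ucker coordinate $p_v$ of the pivot columns. This gives a basis $f_{v,0},\dots,f_{v,n}$ of integer vectors with entries bounded by $T$.

Fix $v_0\in S$ and write $f_l=f_{v_0,l}$ and $p=p_{v_0}$. Reading off the pivot columns for $v_0$ gives $pf_{v,i}=L_{v,i}(f_0,\dots,f_n)$, where $L_{v,i}$ has integer coefficients bounded by $T$. With the weights $c_{v,i}$, these forms make the space of linear forms isomorphic to $W$ as an $S$-filtered space. So it has $\smin\geq\frac12$.

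For $f\in V\cap\Z^k$, the element $\langle f,\xi\rangle=\sum_if(i)\xi_i$ lies in $\OO$. Put $x=(\langle f_l,\xi\rangle)_{l=0}^n$. Since the $\xi_i$ are distinct, Step 1 shows that $x\neq0$. Finally,
\[
|L_{v,i}(x)|_v=|p\,\langle f_{v,i},\xi\rangle|_v\leq kT^2e^{-c_{v,i}u},
\]
and $kT^2\leq\exp(e^k)$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
After multiplying by an integer we may assume $\fa\subseteq\OO$. Choose $R\geq1$ with $|z|_v\leq R$ for all $z\in\Omega$ and $v\in S$. For powers of two $u\geq\max(1,s\log R)$ put
\[
\Omega_u=\{z\in\Omega:e^{-2u}<\mathrm N(z)\leq e^{-u}\},\qquad\rho_u=\sup_\mu\mu(\Omega_u+\fa).
\]
It suffices to show that $\sum_u\rho_u<\infty$. Note that $-3u\leq\log|z|_v\leq u$ on $\Omega_u$.

Let $\Gamma(t)$ be the set of $\gamma\in\Gamma$ with $\big|\log|\gamma|_v\big|\leq t$ for all $v$. The logarithmic embedding identifies $\Gamma$ with a lattice of rank $d$, so $|\Gamma(t)|\asymp t^d$ for $t\geq1$.

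Suppose $u$ is not $B$-exceptional, and let $y\in K_\R/\fa$. If $\gamma\in\Gamma(Bu/2)$ and $\gamma y\in\Omega_u+\fa$, then $y$ has a lift $\xi$ with $\gamma\xi\in\Omega_u$. As $B\geq6$, this lift satisfies the inequalities of Lemma \ref{lem:many}. Hence fewer than $k$ lifts of $y$ arise in this way. Each arises from at most $|\Gamma(4u)|$ elements $\gamma$. Integrating over $y$ against an invariant measure gives
\[
\rho_u\leq\frac{k\,|\Gamma(4u)|}{|\Gamma(Bu/2)|}\leq cB^{2-d},
\]
where $c$ depends only on $K$ and $\Gamma$.

By Theorem \ref{thm:scales}, for all large $B$ only $O(B^{10}\log B)$ of the numbers $\rho_u$ exceed $cB^{2-d}$. Take $B=2^{i+1}$. For large $i$, the $\rho_u$ in the interval $(c2^{(i+1)(2-d)},c2^{i(2-d)}]$ have sum $O(c\,i\,2^{(12-d)i})$. This is summable because $d\geq13$, and only finitely many nonzero terms $\rho_u$ remain.
\end{proof}

\subsection{Polycyclic non HS-stable groups}
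Fix $d\geq13$. Choose a totally real field $F$ of degree $d+1$ and an element of $F$ that is negative under exactly one embedding. Let $K$ be obtained by adjoining its square root. Then $K$ has $2d$ real embeddings and one pair $\iota,\bar\iota$ of complex embeddings, so $K_\R=\C\times\R^{2d}$.

By Dirichlet's theorem the unit groups of $K$ and $F$ have ranks $2d$ and $d$. Hence the units of relative norm 1 contain a subgroup $\Gamma\cong\Z^d$. The embeddings $\iota$ and $\bar\iota$ lie over the same embedding of $F$, so $|\iota(\gamma)|^2=\iota(N_{K/F}\gamma)=1$ for all $\gamma\in\Gamma$.

\begin{definition}
Let $G=\OO\rtimes\Gamma\cong\Z^{2d+2}\rtimes\Z^d$, where $\Gamma$ acts by multiplication.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The pairing $\exp(2\pi i\operatorname{Tr}(za))$ identifies $\widehat\OO$ with $K_\R/\fa$, where $\fa$ is the inverse different. The circle $\{(\zeta,0):|\zeta|=1\}\subset K_\R$ is rotated by $\Gamma$. Let $\nu$ be the image of its uniform measure in $K_\R/\fa$. This measure is invariant, and it gives full mass to the open set
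\[
O_\eps=\{(\zeta,t)+\fa:\tfrac12<|\zeta|<2,\ \max_i|t_i|<\eps\}\qquad(0<\eps<1).
\]

Suppose $z=(\zeta,t)$ satisfies these inequalities and $z+\fa$ has a finite orbit. Then $(\gamma-1)z\in\fa$ for some $\gamma\neq1$, so $z\in K$. Since $z\neq0$, we conclude that $0<\mathrm N(z)<4\eps^{2d}$. By Theorem \ref{thm:C}, for small $\eps$ at most half of any finite orbit lies in $O_\eps$. Lemma \ref{lem:crit} now shows that $\nu$ is not a limit of finitely supported invariant measures and that $G$ is not HS-stable.

For the operator norm statement we write down an approximate homomorphism. Let $C_q\subset\C$ be the group of $q$th roots of unity. Since $\Gamma$ is free abelian, there are homomorphisms $\chi_q:\Gamma\to C_q$ converging pointwise to $\iota$. On $\ell^2(C_q)$ define
\[
D_q(a)\delta_\zeta=e^{4\pi i\operatorname{Re}(\zeta\iota(a))}\delta_\zeta,\qquad R_q(\gamma)\delta_\zeta=\delta_{\zeta/\chi_q(\gamma)},\qquad\pi_q(a,\gamma)=D_q(a)R_q(\gamma).
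\]
Both $D_q$ and $R_q$ are representations, and
\[
\|R_q(\gamma)D_q(a)R_q(\gamma)^{-1}-D_q(\gamma a)\|_\infty\leq4\pi|\iota(a)|\,|\chi_q(\gamma)-\iota(\gamma)|\to0.
\]
So $(\pi_q)$ is approximately multiplicative in operator norm. The normalized traces of the $D_q(a)$ are Riemann sums converging to $\widehat\nu(a)$. Homomorphisms that are HS-close to $\pi_q$ would have the same limiting traces, which Lemma \ref{lem:crit} excludes.
\end{proof}

\begin{remark}
We do not know the least $d$ for which some group $\Z^n\rtimes\Z^d$ fails to be HS-stable. It is at least 2 by \cite{Y} and at most 13 by Theorem \ref{thm:A}. The rank is used only to sum the series in the proof of Theorem \ref{thm:C}, and the sharper count in \cite[Proposition 2.1]{K} suggests that 13 can be reduced. Our argument does not decide the particular $\Z^2$-action on $\T^6$ in \cite[Question 3]{LV}.
\end{remark}

\end{document}
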